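\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{loclemma}[theorem]{Locating Lemma}
\newtheorem{graphlemma}[theorem]{Graph Lemma}
\newtheorem{obslemma}[theorem]{Obstruction Lemma}
\newtheorem{lglemma}[theorem]{Local--global Lemma}
\newtheorem{rettheorem}[theorem]{Retract Theorem}
\newtheorem{embtheorem}[theorem]{Embedding Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{note}[theorem]{Note}
\newtheorem{assumptions}[theorem]{Assumptions}

\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\F}{\mathbf F}
\newcommand{\K}{\mathbf K}
\newcommand{\LL}{\mathbf L}
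\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\SB}{\mathbf S}
\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathbb O}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\src}{\mathsf s}
\newcommand{\tgt}{\mathsf t}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cg}{Cg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Mycielski's problem for congruence-modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mycielski asked whether every equationally compact algebra is a retract of a
compact Hausdorff algebra. We determine the finitely generated
congruence-modular varieties in which the answer is yes. They are the
congruence-permutable ones whose subdirectly irreducible members satisfy three
commutator conditions. We also prove that, in a finitely generated
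congruence-modular variety, the equationally compact algebras all embed into
compact algebras if and only if the variety is residually small. All of the
required counterexamples are built from a single family of measurable graphs.
\end{abstract}

\maketitle

\section{Introduction}

We solve Mycielski's problem on equationally compact algebras for every finitely
generated congruence-modular variety. Although the problem concerns infinite
systems of equations and arbitrary compact topologies, its answer can be read
from the congruence lattices of finite algebras. One construction supplies a
counterexample in each of these varieties that has one.

We begin with the problem and its history, assuming no prior acquaintance with
equational compactness. After that we explain our tools and state our results.

Sections~\ref{sec:comm}--\ref{sec:graphs} prepare the commutator theory and the
graphs that we need, and Section~\ref{sec:example} tries out the graphs on a
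five-element algebra. The proof of the main theorem (Theorem~\ref{thm:main})
occupies Sections~\ref{sec:obs}--\ref{sec:lg}. Its consequences are drawn in
Sections~\ref{sec:thm}--\ref{sec:beyond}.

\subsection*{Our setting}

A \emph{system} over an algebra $\A$ is a set of equations, in any number of
unknowns, with constants from~$A$. The algebra $\A$ is \emph{equationally
compact} if a system over $\A$ is solvable whenever each of its finite subsystems
is. For modules, this is the familiar notion of algebraic compactness, or pure
injectivity.

\subsubsection*{Two kinds of compactness}

By a \emph{compact algebra} we mean an algebra with a compact Hausdorff topology
in which its operations are continuous. Tychonoff's Theorem shows that a compact
algebra $\K$ is equationally compact. So is every \emph{retract} of~$\K$, that
is, every subalgebra $\A$ for which some homomorphism $\K\to\A$ fixes $A$
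pointwise. (No continuity is required of this homomorphism.) In 1964,
Mycielski~\cite{Myc} asked whether all equationally compact algebras arise in this
way. We say that a variety has the \emph{Mycielski property} if each of its
equationally compact members is a retract of a compact algebra. This property
passes to subvarieties.

\subsubsection*{Earlier answers}

Taylor answered the general question in the negative, using graphs of infinite
chromatic number~\cite{T:graph}, and later found a counterexample among
semigroups~\cite{T:semi}. On the other hand, the Mycielski property is known to
hold for
\begin{itemize}
\item abelian groups and, more generally, modules (Warfield~\cite{War});
\item Boolean algebras (W\k{e}glorz~\cite{Weg}) and, more generally, varieties
generated by a quasi-primal algebra (Taylor~\cite{T:qp}; see also~\cite{BFW});
\item semilattices (Bulman-Fleming~\cite{BF}).
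\end{itemize}
Wenzel~\cite{Wen} surveys the subject. Equationally compact rings are studied
in~\cite{Hal}, and equationally compact distributive lattices
in~\cite{Kel,Nau,Weh}. We are not aware of a published counterexample in a
congruence-modular variety.

\subsubsection*{Our choice of varieties}

We work with \emph{finitely generated congruence-modular} varieties, that is,
varieties generated by a finite algebra in which all congruence lattices are
modular. Every finite group, ring, loop, module and lattice generates such a
variety, as does every expansion of one of these, and every quasi-primal algebra.

\subsection*{Problems of interest}

For a variety $\V$ of this kind, we ask two questions.
\begin{itemize}
\item When does $\V$ have the Mycielski property?
\item When does each equationally compact member of $\V$ at least embed into a
compact algebra?
\end{itemize}
Our answers depend on three tools.

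\subsubsection*{Tool 1: chromatic numbers}

A closed irreflexive relation on a compact Hausdorff space has finite chromatic
number. Following Taylor~\cite{T:graph}, we use this to force systems to be
solvable in every compact extension of an algebra. Our large chromatic numbers
come from Lov\'asz's theorem on Kneser graphs~\cite{Lov}, as do those in
K\v r\'\i\v z's work on recurrence~\cite{Kriz}.

\subsubsection*{Tool 2: weak limits}

To keep our algebras equationally compact, we make them out of measurable
labellings of a graph whose adjacency operator is compact. Weak limits then
respect constraints along edges. DeCorte and Pikhurko~\cite{DP} use the same
principle to find independent sets of maximum measure on spheres. The graph itself
is a product of random Cayley graphs, in the manner of Alon and
Roichman~\cite{AR}. It is a profinite analogue of Rudin's independent set that
carries a measure whose Fourier transform vanishes at infinity~\cite{Rud}.

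\subsubsection*{Tool 3: the commutator}

The first two tools turn the Mycielski property into the existence of retractions
between certain finite algebras. We analyse these retractions with the commutator
theory of Freese and McKenzie~\cite{FM}. The same theory lets us glue solutions
together in the varieties that survive the analysis.

\subsection*{Our results}

Given a subdirectly irreducible algebra $\SB$, we write $\mu$ for its monolith and
$\nu=(0:\mu)$ for the centraliser of its monolith. Consider the following
conditions on $\V$, where $\SB$ ranges over the finite subdirectly irreducible
members of~$\V$:
\begin{enumerate}
\item[(cp)] $\V$ is congruence permutable;
\item[(ab)] the congruence $\nu$ is abelian;
\item[(ch)] the congruences of $\SB$ above $\nu$ form a chain;
\item[(ce)] the centraliser of each abelian prime quotient of $\Con\SB$ is
contained in~$\nu$.
\end{enumerate}
The Retract Theorem~\ref{thm:main} answers our first question:
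\begin{itemize}
\item[] {\itshape A finitely generated congruence-modular variety has the
Mycielski property if and only if it satisfies \textup{(cp), (ab), (ch)}
and~\textup{(ce)}.}
\end{itemize}
Conditions of the same kind occur in Idziak's description of the finitely
decidable congruence-modular varieties~\cite{Idz}. We do not use his theorem.

\subsubsection*{Embeddings}

The Embedding Theorem~\ref{thm:emb} answers our second question: the equationally
compact members of $\V$ all embed into compact algebras exactly when $\V$ is
residually small.

\subsubsection*{Familiar varieties}

Our criterion is decidable in finite signatures (Corollary~\ref{cor:dec}). It is
met by the variety of a finite group only when the group is abelian, and by the
variety of a finite ring with identity exactly when the ring is a product of local
rings whose radicals square to zero (Examples~\ref{ex:groups}--\ref{ex:rings}).

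\subsubsection*{Larger varieties}

We do not classify the congruence-modular varieties that are not finitely
generated. Still, our theorem decides the Mycielski property for all varieties of
lattices, all locally finite varieties of groups, and all varieties of Heyting
algebras (Example~\ref{ex:groups} and Theorem~\ref{thm:heyting}).

\section{Preliminaries: Commutators}\label{sec:comm}

From now until the end of Section~\ref{sec:lg}, we let $\V$ be a finitely
generated congruence-modular variety. Its signature may be infinite. Recall that
$\V$ is locally finite.

For a surjective homomorphism $h\colon\F\to\PP$ and $\alpha\in\Con\F$, we denote
by $h(\alpha)$ the congruence on $\PP$ generated by the image of~$\alpha$. The
\emph{centraliser} $(\gamma:\delta)$ is the largest congruence $\zeta$ with
$[\zeta,\delta]\le\gamma$. A \emph{prime quotient} is a covering pair
$\gamma\prec\delta$, and it is \emph{abelian} if $[\delta,\delta]\le\gamma$.

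\begin{facts}\label{facts}
The following hold in $\V$; see~\cite{FM}, and in particular Proposition~5.7 and
Theorems~10.14--10.15 there.
\begin{enumerate}
\item The commutator is symmetric, distributes over joins, and satisfies
$[\alpha,\beta]\le\alpha\wedge\beta$. We have
$h([\alpha,\beta])=[h(\alpha),h(\beta)]$ for each surjective homomorphism~$h$.
A pair lies in $[\alpha,\beta]$ if and only if it lies in the commutator of the
restrictions of $\alpha$ and $\beta$ to some finite subalgebra. (The last statement
is immediate from the definition by the term condition.)

\item Projective prime quotients have the same centraliser, and if one of them is
abelian then so is the other.

\item There is a term $d$ such that $d(x,x,y)\approx y$, and $d(a,b,b)=a$ whenever
$(a,b)$ lies in an abelian congruence. If $\delta\le\zeta$ in $\Con\A$ and
$[\zeta,\delta]=0$, then $d$ is a homomorphism from
$\{(a,b,c) : a\mathrel\delta b\mathrel\zeta c\}$ to~$\A$. Each class of an abelian
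congruence, with any element chosen as zero, is an abelian group in which
$d(a,b,c)=a-b+c$, and term functions are affine on products of these classes.
If $\V$ is congruence permutable, then we take $d$ to be a Mal'cev term.

\item The following are equivalent: $\V$ is residually small; there is a finite
bound on the sizes of its subdirectly irreducible members; its finite members
satisfy
\begin{equation}\label{eq:rs}
\alpha\le[\beta,\beta]\implies\alpha=[\alpha,\beta].
\end{equation}
It suffices to check \eqref{eq:rs} in the subalgebras of a finite generator, and
the bound is then computable from the size of that generator.
\end{enumerate}
\end{facts}

\begin{note}\label{note:rs}
Condition (ab) is equivalent to residual smallness. Indeed, if $\nu$ is not
abelian, then $\alpha=\mu$ and $\beta=\nu$ violate~\eqref{eq:rs}. Conversely,
suppose that $\alpha$ and $\beta$ violate~\eqref{eq:rs}, and factor by a
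meet-irreducible congruence that contains $[\alpha,\beta]$ but not~$\alpha$. The
image of $\beta$ is then non-abelian and centralises the monolith.

Observe also that (ce) forbids abelian prime quotients $\gamma\prec\delta$ with
$\nu\le\gamma$, since these would have $\delta\le(\gamma:\delta)\le\nu$.
\end{note}

Our first lemma is a version of the usual argument for J\'onsson's Lemma in
modular varieties.

\begin{loclemma}\label{lem:loc}
Let $\F\le\prod_{i\in I}\F_i$ in $\V$, and fix $i\in I$. Let $\eta_i$ be the kernel
of the projection $\pi_i\colon\F\to\pi_i(\F)$, and put
$\eta^i:=\bigwedge_{j\ne i}\eta_j$.
\begin{enumerate}
\item The map $\alpha\mapsto\pi_i(\alpha)$ is an order-embedding on the congruences
below~$\eta^i$.
\item Let $\alpha,\psi\in\Con\F$. If $\alpha\le\eta^i$ and
$\pi_i(\alpha)\le[\pi_i(\psi),\pi_i(\eta^i)]$, then $\alpha\le\psi$.
\item Each surjective homomorphism $r\colon\F\to\PP$ has $[r(\eta_i),r(\eta^i)]=0$.
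\item Let $r\colon\F\to\F_i$ be a homomorphism that agrees with $\pi_i$ on a subset
projecting onto~$F_i$. If $\beta\le r(\eta^i)$, then $r(x)\equiv x(i)$ modulo
$(0:\beta)$, for all $x\in F$.
\end{enumerate}
\end{loclemma}

\begin{proof}
Since $\eta_i\wedge\eta^i=0$, modularity gives (1), and Facts~\ref{facts}(1)
gives~(3). For (2), apply (1) to $\alpha$ and $[\psi,\eta^i]$, noting that
$[\psi,\eta^i]\le\psi\wedge\eta^i$. In (4) we have $r(\eta_i)\le(0:\beta)$, by~(3).
Choose $y$ in the given subset with $y(i)=x(i)$. Then $r(x)\equiv r(y)=x(i)$.
\end{proof}

\section{Preliminaries: Measurable graphs}\label{sec:graphs}

A \emph{graph} consists of a set of vertices, a set of edges, and source and target
maps $\src$ and~$\tgt$ from edges to vertices. A \emph{morphism} is a pair of maps,
on vertices and on edges, that commutes with $\src$ and~$\tgt$.

In a \emph{measurable graph} $\Gamma$, the vertices and the edges form probability
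spaces $Y$ and~$E$, and $\src$ and $\tgt$ preserve measure. A morphism from
$\Gamma$ to a finite graph is a pair of measurable maps that commutes with $\src$
and $\tgt$ almost everywhere. We identify morphisms that agree almost everywhere.
We write $B$ and $C$ for the Boolean algebras of measurable subsets of $Y$ and of
$E$, modulo null sets. Both are complete.

\begin{definition}\label{def:graphs}
We shall use the following finite graphs, none of which has multiple edges.
\begin{itemize}
\item The graph $\OO$ has one vertex and one loop.
\item The graph $\T$ has vertices $0,1$ and all four possible edges.
\item For $p\ge2$, the graph $\G_p$ has vertex set $\Z_p\cup\{*_1,*_2\}$. Its edges
are the \emph{cycle edges} $(j,j+1)$, for $j\in\Z_p$, together with all ordered
pairs that involve $*_1$ or~$*_2$.
\end{itemize}
For $k\in\{1,2\}$, the morphism $\kappa_k\colon\G_p\to\T$ sends $*_k$ to $1$ and
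all other vertices to~$0$. Thus $\kappa_1$ and $\kappa_2$ differ at $*_1$,
at~$*_2$, and at every edge that is not a cycle edge.
\end{definition}

\begin{graphlemma}\label{lem:graph}
For each $N\ge1$, there is a measurable graph $\Gamma$ with the following
properties.
\begin{enumerate}
\item[(G1)] Whenever the vertices are measurably coloured with $N$ colours, the
edges whose two ends have the same colour form a set of positive measure.
\item[(G2)] Whenever $p\ge2$ and the set $B$ is coloured with finitely many
colours, there is a morphism $f\colon\Gamma\to\G_p$ such that $f^{-1}(*_1)$ and
$f^{-1}(*_2)$ have the same colour.
\item[(G3)] Let $\U$ be an ultrafilter on a set $I$. To each family
$(x_i)_{i\in I}$ of morphisms from $\Gamma$ to a finite graph $G$, we can assign a
morphism $\lim x_i\colon\Gamma\to G$ so that
\begin{enumerate}
\item[(a)] families that agree on a member of $\U$ have the same limit,
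\item[(b)] a constant family has its value as its limit, and
\item[(c)] $\lim(g\circ x_i)=g\circ\lim x_i$ for each morphism $g\colon G\to G'$
of finite graphs.
\end{enumerate}
\end{enumerate}
\end{graphlemma}

\begin{proof}
For each $n\ge2$, put $\epsilon_n:=1/(N+n)$. We first find a prime $q_n>2n$ and a
non-empty set $S_n\subseteq\Z_{q_n}$ such that
\begin{enumerate}
\item[(i)] the average over $S_n$ of each non-trivial character of $\Z_{q_n}$ has
modulus at most~$\epsilon_n$, and
\item[(ii)] there is no relation $\sum_{s\in S_n}k_ss=0$ with integer coefficients
such that $0<\sum|k_s|\le n$.
\end{enumerate}
Take a large prime $q$, and choose $m=\lceil(\log q)^2\rceil$ elements of $\Z_q$
independently and uniformly. By Hoeffding's inequality, applied to real and
imaginary parts, (i) fails with probability at most $4q\exp(-m\epsilon_n^2/4)$.
Condition (ii), which also ensures that the chosen elements are distinct, fails
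with probability at most $(2m+1)^n/q$. Both bounds tend to $0$ as $q\to\infty$, so
the required sets exist.

Define $Y:=\prod_n\Z_{q_n}$ and $Z:=\prod_nS_n$, each with the product of the
uniform measures. Let $\Gamma$ have vertex set $Y$ and edge set $E:=Y\times Z$,
with $\src(y,z):=y$ and $\tgt(y,z):=y+z$.

(G1): Some colour class $U$ has measure $u\ge1/N$. By (i), we have
$|\int_Z\chi|\le\epsilon_2$ for each non-trivial character $\chi$ of~$Y$. So
Parseval's identity shows that the set of edges with both ends in $U$ has measure
at least $u^2-\epsilon_2u>0$.

(G2): Choose $n\ge2$ no smaller than the number of colours. Put $q:=q_n$ and
$k:=\lceil(q-n)/2\rceil$, so that $n-1\le q-2k\le n$. Give each $k$-element subset
of $\Z_q$ the colour of its preimage in~$Y$. Lov\'asz's theorem~\cite{Lov} states
that, if the $k$-element subsets of a $q$-element set are coloured with fewer than
$q-2k+2$ colours, then two disjoint subsets $U_1,U_2$ have the same colour. It
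applies here, since $q-2k+2>n$.

The set $W:=\Z_q\setminus(U_1\cup U_2)$ has at most $n$ elements. Consider the
graph on $W$ with edges $(w,w+s)$, for $s\in S_n$. By (ii), each cycle of the
underlying undirected graph traverses as many edges forwards as backwards. So there
is a map $W\to\Z_p$ that increases by $1$ along each edge. Extend it to $\Z_q$ by
sending $U_1$ to $*_1$ and $U_2$ to~$*_2$. Composing with the projection
$Y\to\Z_q$ gives the vertex map of the required morphism.

(G3): For $u=(u_i)\in B^I$, let $w(u)$ be the weak limit in $L^2(Y)$, along $\U$,
of the indicator functions $1_{u_i}$. We claim that
\begin{equation}\label{eq:weak}
\lim_{\U}\int_W(1_{u_i}\circ\src)(1_{v_i}\circ\tgt)
=\int_W(w(u)\circ\src)(w(v)\circ\tgt),
\end{equation}
for all $u,v\in B^I$ and $W\in C$. The integrands are bounded by $1$, so we may
assume that $W=W_1\times W_2$, where $W_2\subseteq Z$ depends only on the
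coordinates up to some~$m$. Define an operator on $L^2(Y)$ by
$(Hg)(y):=\int_{W_2}g(y+z)\,dz$. Each character is an eigenfunction of~$H$. If the
character is non-trivial in a coordinate $n>m$, then its eigenvalue has modulus at
most~$\epsilon_n$. Hence $H$ is compact, and $H1_{v_i}$ converges in norm to
$Hw(v)$ along~$\U$. The integral on the left of \eqref{eq:weak} equals
$\int_{W_1}1_{u_i}\cdot H1_{v_i}$, and the claim follows.

We now use Sikorski's theorem that complete Boolean algebras are
injective~\cite{Sik}. The set $\{u\in B^I : w(u)=0\}$ is an ideal containing no
non-zero constant family. So there is a homomorphism $\rho_0\colon B^I\to B$ that
kills this ideal and sends each constant family to its value. It factors through
$B^I/\U$. If $b$ is the set on which $w(u)$ vanishes, then $(u_i\wedge b)_{i\in I}$
belongs to the ideal. Thus $w(u)>0$ almost everywhere on~$\rho_0(u)$.

Suppose that $\src^{-1}(u_i)\wedge\tgt^{-1}(v_i)\wedge W=0$ for $\U$-almost
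all~$i$. Then \eqref{eq:weak} gives
\[
\src^{-1}(\rho_0(u))\wedge\tgt^{-1}(\rho_0(v))\wedge W=0.
\]
Every element of the Boolean coproduct of $B^I$, $B^I$ and $C$ is a finite join of
meets $u\wedge v\wedge W$. So the homomorphism from this coproduct to $C$ given by
$\src^{-1}\rho_0$, $\tgt^{-1}\rho_0$ and the identity factors through the natural
image of the coproduct in $C^I/\U$. By injectivity, we obtain a homomorphism
$\rho_1\colon C^I\to C$ that factors through $C^I/\U$, sends each constant family
to its value, and satisfies
\[
\rho_1\src^{-1}=\src^{-1}\rho_0\quad\text{and}\quad\rho_1\tgt^{-1}=\tgt^{-1}\rho_0.
\]

A morphism $\Gamma\to G$ amounts to partitions of unity $(b_v)$ in $B$ and $(c_e)$
in $C$, indexed by the vertices and the edges of $G$, with
$c_e\le\src^{-1}(b_{\src e})\wedge\tgt^{-1}(b_{\tgt e})$. A family of morphisms
gives such partitions in $B^I$ and $C^I$, and we define its limit by applying
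$\rho_0$ and~$\rho_1$. Then (a) and (b) are immediate. Property (c) holds because
composing with $g$ just takes finite joins of blocks.
\end{proof}

\section{Motivating example}\label{sec:example}

Before giving the general construction, we show how (G1)--(G3) work together for
the five-element Heyting algebra $\mathbf 5$ obtained by adding a new top to the
four-element Boolean algebra. Its variety satisfies (cp), (ab) and (ce), but
not~(ch).

Take $\Gamma$ from the Graph Lemma, with $N=2$. Regard the two homomorphisms from
$\mathbf 5$ onto the two-element Heyting algebra as the source and target maps of a
finite graph. Under pointwise operations, the morphisms from $\Gamma$ to this graph
form a Heyting algebra~$\A$. Concretely, its elements are the pairs
$(U,W)\in B\times C$ such that the edges in $W$ have both ends in~$U$. The algebra
$\A$ is equationally compact: by (G3), we can take a limit of solutions of the
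finite subsystems of a given system.

Let $[U]$ be the largest element of $\A$ with first entry $U$, and put
$m:=(Y,\varnothing)$. Since $\neg(U,W)=[Y\setminus U]$, the inequality
\begin{equation}\label{eq:two}
\neg x\vee\neg\neg x\le m
\end{equation}
says of $x=(U,W)$ that $U$ and its complement properly colour~$\Gamma$. By (G1), it
has no solution in~$\A$.

Now let $\A$ be a dense subalgebra of a compact algebra $\K$, and consider the
closed relation
\[
\varrho:=\bigl\{(y_1,y_2)\in K^2 : (y_1\leftrightarrow y_2)\wedge
(\neg x\vee\neg\neg x)\le m\text{ for some }x\in K\bigr\}.
\]
Given $f\colon\Gamma\to\G_2$, put $U_k:=f^{-1}(*_k)$. Then
$[U_1]\leftrightarrow[U_2]=[Y\setminus(U_1\cup U_2)]$, and so $x=[f^{-1}(0)]$ shows
that $([U_1],[U_2])\in\varrho$. By (G2), the relation $\varrho$ has no proper
finite colouring. It therefore meets the diagonal, which means that \eqref{eq:two}
has a solution in~$\K$. Hence $\A$ is not a retract of a compact algebra.

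In a general variety we have no equation as convenient as~\eqref{eq:two}. Its place
will be taken by a presentation of a finite algebra.

\section{Proof of the Retract Theorem: A finite obstruction}\label{sec:obs}

A \emph{finite graph in $\V$} is a graph $\LL$ whose vertices and edges form finite
algebras $\LL_0,\LL_1\in\V$, with $\src$ and $\tgt$ being homomorphisms. For a
finite or measurable graph $G$, the morphisms $G\to\LL$ form an algebra
$\LL(G)\in\V$. We assume that $\LL$ has a loop, so that $\LL(G)$ is non-empty. The
algebra $\LL(\OO)$ consists of the loops of~$\LL$. We identify these with the
\emph{constant} elements of~$\LL(G)$.

\begin{definition}\label{def:gadget}
A \emph{gadget} consists of finite graphs $\LL,\LL'$ in $\V$ and two graph
morphisms $\varepsilon_1,\varepsilon_2\colon\LL'\to\LL$, whose components are
homomorphisms, such that
\[
\theta_G:=\{(\varepsilon_1\circ w,\varepsilon_2\circ w) : w\in\LL'(G)\}
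\]
is a congruence on $\LL(G)$, for every finite or measurable graph~$G$. We put
$\Phi(G):=\LL(G)/\theta_G$. A morphism $f\colon G\to G'$, with $G'$ finite, induces
a homomorphism $f^*\colon\Phi(G')\to\Phi(G)$.

For $p\ge2$, let $\Q_p$ be the quotient of $\Phi(\G_p)$ by the congruence generated
by the pairs $(\kappa_1^*(z),\kappa_2^*(z))$, for $z\in\Phi(\T)$. Let
$\iota\colon\Phi(\OO)\to\Q_p$ be the homomorphism induced by $\G_p\to\OO$.
\end{definition}

\begin{obslemma}\label{lem:obs}
For each gadget and each $p\ge2$, there is an equationally compact algebra
$\A\in\V$ with the following properties.
\begin{enumerate}
\item If $\A$ embeds into a compact algebra, then $\iota$ is injective.
\item If $\A$ is a retract of a compact algebra, then some homomorphism is a left
inverse of~$\iota$.
\end{enumerate}
\end{obslemma}

\begin{proof}
Since $\V$ is locally finite, the finite algebra $\Q_p$ is finitely presented
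in~$\V$. So there is a finite system $\Sigma$ over $\Phi(\OO)$ such that, for each
homomorphism $j\colon\Phi(\OO)\to\B$ in $\V$, the solutions of $j(\Sigma)$ in $\B$
correspond to the homomorphisms $h\colon\Q_p\to\B$ with $h\iota=j$. Say that
$\Sigma$ has $k$ unknowns and $l\ge1$ equations. Take $\Gamma$ from the Graph
Lemma~\ref{lem:graph}, with $N:=|L_0|^k|L'_0|^l$. Define $\A:=\Phi(\Gamma)$, and let
$j\colon\Phi(\OO)\to\A$ be the natural homomorphism.

\smallskip
\emph{Step 1: $\A$ is equationally compact.}
Consider a finitely solvable system over~$\A$, and choose representatives in
$\LL(\Gamma)$ for its constants. Let $I$ be the set of its finite subsystems. Let
$\U$ be an ultrafilter on $I$ such that each equation lies in $\U$-almost all
subsystems. For each $i\in I$, choose values in $\LL(\Gamma)$ for all the unknowns
that solve $i$ modulo $\theta_\Gamma$. For each equation of~$i$, choose an element
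of $\LL'(\Gamma)$ witnessing this. Now take limits, using (G3). Term functions and
projections are graph morphisms $\LL^n\to\LL$, so limits commute with them, and
with $\varepsilon_1$ and~$\varepsilon_2$. Hence the limits solve the whole system
modulo~$\theta_\Gamma$.

\smallskip
\emph{Step 2: let $\Delta$ be a system over $\Phi(\OO)$ with at most $k$ unknowns
and $l$ equations. If $j(\Delta)$ is solvable in $\A$, then $\Delta$ is solvable
in~$\Phi(\OO)$.}
Represent the constants by loops of $\LL$. A solution is represented by at most $k$
elements of $\LL(\Gamma)$, with at most $l$ witnesses in $\LL'(\Gamma)$. The vertex
maps of these morphisms together colour $Y$ with at most $N$ colours. By (G1), we
can choose an edge $e$ whose ends have the same colour and which avoids the
finitely many null sets on which a required equality fails. Each of our morphisms
sends $e$ to a loop. These loops provide a solution of $\Delta$ in $\Phi(\OO)$,
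along with its witnesses.

Applying Step 2 to single equations without unknowns, we see that $j$ is injective.

\smallskip
\emph{Step 3: if $\A$ is a subalgebra of a compact algebra $\K$, then there is a
homomorphism $h\colon\Q_p\to\K$ with $h\iota=j$.}
Let $H$ be the set of homomorphisms $\Phi(\G_p)\to\K$ whose composite with
$\Phi(\OO)\to\Phi(\G_p)$ is~$j$. It is closed in $K^{\Phi(\G_p)}$. So
\[
\varrho:=\{(g\kappa_1^*,g\kappa_2^*) : g\in H\}
\]
is a closed relation on the compact Hausdorff space $X:=K^{\Phi(\T)}$. It suffices
to show that $\varrho$ meets the diagonal. Suppose it does not. Then $X$ is covered
by finitely many open sets $O$ with $O^2\cap\varrho=\varnothing$. Each $U\in B$
determines a morphism $f_U\colon\Gamma\to\T$ with $f_U^{-1}(1)=U$. Colour $U$ with
a member of the cover that contains~$f_U^*$. Take $f\colon\Gamma\to\G_p$ as
in~(G2), and put $U_i:=f^{-1}(*_i)$. Then $f^*\in H$ and
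$f^*\kappa_i^*=f_{U_i}^*$. Since $U_1$ and $U_2$ have the same colour, this is a
contradiction.

\smallskip
Now (1) follows from Step 3, because $j$ is injective. For (2), compose $h$ with a
retraction $\K\to\A$ to obtain a solution of $j(\Sigma)$ in~$\A$. By Step 2, the
system $\Sigma$ is solvable in $\Phi(\OO)$, and so $\iota$ has a left inverse.
\end{proof}

Any $\LL$ gives a gadget if we take $\LL'=\LL$ and let both $\varepsilon_1$ and
$\varepsilon_2$ be the identity. This yields the following special case.

\begin{corollary}\label{cor:bal}
Assume that $\V$ has the Mycielski property, and let $\LL$ be a finite graph in
$\V$ with a loop. Then there is a homomorphism $r\colon\LL(\G_2)\to\LL(\OO)$ that
fixes the constants and satisfies $r(z\circ\kappa_1)=r(z\circ\kappa_2)$, for all
$z\in\LL(\T)$.
\end{corollary}

We call such a homomorphism a \emph{balanced retraction}.

\section{Proof of the Retract Theorem: Four gadgets}\label{sec:gadgets}

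Each of our four conditions has its own gadget. Only the first needs a non-trivial
congruence~$\theta_G$.

\begin{lemma}\label{lem:ab}
If \textup{(ab)} fails, then some equationally compact member of $\V$ does not
embed into a compact algebra.
\end{lemma}

\begin{proof}
Let $\SB$ witness the failure. Then $\mu\le[\nu,\nu]$ and $[\nu,\mu]=0$. Define
$\LL_0:=\SB/\nu$ and $\LL_1:=\SB$, with the quotient map as both source and target.
Define $\LL'_0:=\SB$ and
\[
L'_1:=\{(u,w,x)\in S^3 : u\mathrel\mu w\mathrel\nu x\},
\]
where $(u,w,x)$ has source $u$ and target~$w$. On vertices, let $\varepsilon_1$ and
$\varepsilon_2$ both be the quotient map. On edges, put
\[
\varepsilon_1(u,w,x):=x\quad\text{and}\quad\varepsilon_2(u,w,x):=d(w,u,x).
\]
These are homomorphisms, by Facts~\ref{facts}(3), and their values are
$\mu$-related.

The relation $\theta_G$ is a subalgebra of $\LL(G)^2$. It is reflexive, as we can
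lift the vertex labels along a fixed section of $S\to S/\nu$. For
$(x,y)\in\theta_G$, we have $d(x,y,y)=x$, because $\mu$ is abelian. Applying $d$ to
$(x,x),(x,y),(y,y)$ therefore gives symmetry, and applying it to
$(x,y),(y,y),(y,z)$ gives transitivity. So we have a gadget. Note that
$\theta_\OO$ is trivial, whence $\Phi(\OO)=\SB$.

Choose $(a,b)\in\mu$ with $a\ne b$. Let $p$ be the order of $b$ in the group
$a/\mu$ with zero~$a$. We can identify $\F:=\LL(\G_p)$ with the algebra of maps
from the edges of $\G_p$ to $S$ whose values lie in a single $\nu$-class. Let
$\psi$ be the kernel of $\F\to\Q_p$.

Let $e$ be an edge that is not a cycle edge. Since $\kappa_1(e)\ne\kappa_2(e)$, we
have $\pi_e(\psi)\ge\nu$. Also $\pi_e(\eta^e)=\nu$. As $\mu\le[\nu,\nu]$, the
Locating Lemma~\ref{lem:loc}(2) shows that changing the value of an element of $\F$
at~$e$, within its $\mu$-class, does not change the $\psi$-class of that element.

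Label the vertices of $\G_p$ by $u(j):=jb$, for $j\in\Z_p$, and
$u(*_1)=u(*_2):=a$. Define $y(e):=d(u(\tgt e),u(\src e),a)$. Then $y$ is
$\theta_{\G_p}$-related to the constant~$a$. All values of $y$ lie in $b/\mu$, and
$y$ takes the value $b$ on the cycle edges. So $y$ is $\psi$-related to the
constant~$b$. Thus $\iota(a)=\iota(b)$, and the Obstruction Lemma~\ref{lem:obs}(1)
applies.
\end{proof}

\begin{lemma}\label{lem:ch}
The Mycielski property implies \textup{(ch)}.
\end{lemma}

\begin{proof}
Suppose that $\SB$ has incomparable congruences $\theta_1,\theta_2\ge\nu$. Both
contain~$\mu$. Define $\LL_0:=\SB$ and
\[
L_1:=\{(u,x,w)\in S^3 : u\mathrel{\theta_1}x\mathrel{\theta_2}w\},
\]
with source $u$ and target $w$. An element of $\LL(G)$ is then a labelling $x$ of
the vertices and edges of $G$ by elements of $S$, such that
$x(\src e)\mathrel{\theta_1}x(e)\mathrel{\theta_2}x(\tgt e)$ for each edge~$e$.

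For finite $G$, these labellings separate the vertices modulo~$\theta_1$. To see
this, take $(a,b)\in\theta_2\setminus\theta_1$, put $b$ on a vertex $v$ and on the
edges with source~$v$, and put $a$ elsewhere. By symmetry, they separate the
vertices modulo~$\theta_2$.

Let $r\colon\LL(\G_2)\to\LL(\OO)$ be a balanced retraction. Write $r_0$ and $r_1$
for its vertex and edge components. Each single label can be changed freely within
its $\mu$-class. Take $(a,b)\in\mu$ with $a\ne b$, start with all labels equal
to~$a$, and change the vertex labels to $b$ one at a time. The first and last
labellings are constants, so the value of $r_0$ must change at some step. Hence
$r_0(\eta^v)\ge\mu$, for some vertex~$v$. In the same way, $r_1(\eta^e)\ge\mu$, for
some edge~$e$. The Locating Lemma~\ref{lem:loc}(4) gives
\[
r_0(x)\mathrel\nu x(v)\quad\text{and}\quad r_1(x)\mathrel\nu x(e),
\quad\text{for all }x\in\LL(\G_2).
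\]
Since $r(x)$ is a loop, it follows that $x(v)\equiv x(e)$ modulo
$\theta_1\wedge\theta_2$. So $x(v)\mathrel{\theta_1}x(\src e)$ and
$x(v)\mathrel{\theta_2}x(\tgt e)$, for all~$x$. Therefore $e$ is a loop at~$v$, and
$v\in\{*_1,*_2\}$.

Choose $z\in\LL(\T)$ that separates the two vertices modulo~$\theta_1$. As
$\kappa_1(v)\ne\kappa_2(v)$, we get $r_0(z\circ\kappa_1)\ne r_0(z\circ\kappa_2)$.
So $r$ is not balanced, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:cp}
The Mycielski property implies \textup{(cp)}.
\end{lemma}

\begin{proof}
Suppose that (cp) fails. Then the free algebra on three generators, which is
finite, has non-permuting congruences. Choose $\R\in\V$ of least size with this
property, and a minimal non-permuting pair $\alpha,\beta\in\Con\R$. The choice of
$\R$ gives $\alpha\wedge\beta=0$. If $0<\alpha_0<\alpha$, then $\alpha_0$ permutes
with $\beta$, and the congruences of $\R/\alpha_0$ permute. This would give
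\[
\alpha\vee\beta=\alpha\circ(\alpha_0\vee\beta)
=\alpha\circ\alpha_0\circ\beta=\alpha\circ\beta.
\]
So $\alpha$ is an atom. It is non-abelian, since otherwise
$a\mathrel\alpha b\mathrel\beta c$ would imply
$a=d(a,b,b)\mathrel\beta d(a,b,c)\mathrel\alpha c$. Likewise, $\beta$ is a
non-abelian atom.

View $\R$ as a subdirect product of $\PP_1:=\R/\beta$ and $\PP_2:=\R/\alpha$. By
modularity and Facts~\ref{facts}(2), the image $\mu_1$ of $\alpha$ in $\Con\PP_1$
and the image $\mu_2$ of $\beta$ in $\Con\PP_2$ are non-abelian atoms. As $\alpha$
and $\beta$ do not permute, there are elements with
\[
(a_1,a_2),\ (b_1,a_2),\ (a_1,b_2)\in R\quad\text{and}\quad(b_1,b_2)\notin R.
\]
Then $\mu_j=\Cg(a_j,b_j)$. For $j=3,4$, define $\PP_j,\mu_j,a_j,b_j$ to be the same
as for~$j-2$. Let
\begin{align*}
L_0&:=\{x\in P_1\times P_2\times P_3\times P_4 :
 (x_1,x_2),(x_3,x_2),(x_3,x_4)\in R\},\\
L_1&:=\{(x,y)\in L_0^2 : (x_1,y_4)\in R\},
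\end{align*}
with the two projections as source and target.

The algebra $\F:=\LL(\G_2)$ is a subdirect product with coordinates $(v,j)$, where
$v$ is a vertex and $j\in\{1,2,3,4\}$. It is defined by imposing the relation $R$
on the following \emph{linked} pairs of coordinates: $(v,j)$ and $(v,k)$, for
$(j,k)\in\{(1,2),(3,2),(3,4)\}$; and $(v,1)$ and $(w,4)$, for each edge $(v,w)$.
For a set $I$ of coordinates, define $x^I(v,j)$ to be $b_j$ if $(v,j)\in I$, and
$a_j$ otherwise. Then $x^I\in F$ if and only if $I$ contains no linked pair.

Let $I_j$ be the set of all coordinates with second entry~$j$. For $i\in I_j$, put
\[
\alpha_i:=\Cg(x^\varnothing,x^{\{i\}})\quad\text{and}\quad
\psi_j:=\Cg(x^\varnothing,x^{I_j}).
\]
By the Locating Lemma~\ref{lem:loc}(1), the congruence $\alpha_i$ contains every
pair $(x^I,x^{I\cup\{i\}})$ that lies in~$F^2$. Since $[\mu_j,\mu_j]=\mu_j$,
part~(2) of that lemma gives $\alpha_i\le\psi_j$. Thus
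$\psi_j=\bigvee_{i\in I_j}\alpha_i$, and each $x^I\in F$ is related to
$x^\varnothing$ by $\psi_1\vee\dots\vee\psi_4$.

Let $r=(r_1,\dots,r_4)$ be a balanced retraction. The constants project onto
each~$P_j$, and they include $x^\varnothing$ and each $x^{I_j}$. So
$r_j(\psi_j)=\mu_j$, and $r_j(\psi_k)=0$ for $k\ne j$. Hence
$r_j(\alpha_{i_j})=\mu_j$, for some coordinate $i_j=(v_j,j)$. Consider $x^I\in F$.
Both $r_j(x^I)$ and $x^I(i_j)$ lie in $a_j/\mu_j$. By the Locating
Lemma~\ref{lem:loc}(4), they are also congruent modulo $(0:\mu_j)$. Since
$\mu_j\wedge(0:\mu_j)=0$, we obtain
\begin{equation}\label{eq:proj}
r_j(x^I)=x^I(i_j).
\end{equation}

Let $(j,k)$ be one of $(1,2),(3,2),(3,4),(1,4)$. If $i_j$ and $i_k$ were not
linked, then \eqref{eq:proj}, with $I=\{i_j,i_k\}$, would put $(b_1,b_2)$ in~$R$.
So $v_1=v_2=v_3=v_4$, and this vertex carries a loop. It is therefore $*_1$
or~$*_2$. By \eqref{eq:proj}, the map $r_1$ separates $x^{\{(*_1,1)\}}$ from
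$x^{\{(*_2,1)\}}$. But these two elements are $z\circ\kappa_1$ and
$z\circ\kappa_2$, where $z\in\LL(\T)$ labels the vertex $1$ by $(b_1,a_2,a_3,a_4)$
and the vertex $0$ by $(a_1,a_2,a_3,a_4)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:ce}
The Mycielski property implies \textup{(ce)}.
\end{lemma}

\begin{proof}
By the previous lemma, we can take $d$ to be a Mal'cev term. Suppose that $\SB$ has
an abelian prime quotient $\gamma\prec\delta$ whose centraliser $\zeta$ is not
below~$\nu$. Then $0<\gamma<\delta\le\zeta$. Define $\LL_0:=\SB$ and
\[
L_1:=\{(u,w,x,y)\in S^4 : u\mathrel\delta w\mathrel\zeta x\text{ and }
y\mathrel\gamma d(w,u,x)\},
\]
with source $u$ and target $w$. This is a subalgebra of $\SB^4$, by
Facts~\ref{facts}(3) applied to $\SB/\gamma$. Its elements satisfy
$x\mathrel\delta y$. We write an element of $\LL(G)$ as $(u,x,y)$, where $u$ labels
the vertices and $x,y$ label the edges. In particular,
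\[
\LL(\OO)=\{(u,x,y)\in S^3 : u\mathrel\zeta x\mathrel\gamma y\}.
\]
Call $(u,x,y)$ \emph{plain} if $u$ is constant, $x=y$, and all labels lie in one
$\zeta$-class. Every plain triple belongs to~$\LL(G)$.

View $\F:=\LL(\G_2)$ as a subalgebra of a product with one factor for $u$ and one
factor for each edge~$e$, so that $\pi_e(u,x,y)=(x(e),y(e))$. Let $r_1$ and $r_2$
be the $x$- and $y$-components of a balanced retraction. Both map onto~$S$. Choose
$(a,b)\in\zeta\setminus\nu$. We can pass from the constant $(a,a,a)$ to the
constant $(a,b,b)$ through plain elements, changing one edge at a time. So, for
each $k\in\{1,2\}$, there is an edge $e_k$ with $r_k(\eta^{e_k})\nleqslant\nu$. By
the Locating Lemma~\ref{lem:loc}(3), the congruence $r_k(\eta_{e_k})$ does not
contain $\mu$, and so is trivial. Thus $r_k$ factors through~$\pi_{e_k}$.
Comparing with constants, we find that $r_k(u,x,x)=x(e_k)$ on plain elements.

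The values of $r_1$ and $r_2$ are always $\gamma$-related, while $\zeta>\gamma$. So
$e_1$ and $e_2$ are the same edge~$e$. Applying the balance condition to plain
elements of $\LL(\T)$ gives $\kappa_1(e)=\kappa_2(e)$. Hence $e$ is a cycle edge,
and is not a loop.

It follows that $\pi_e$ maps onto $\delta$. Indeed, given $(a,b)\in\delta$, let $u$
take the value $b$ at $\tgt e$ and the value $a$ elsewhere, let $x$ be
constantly~$a$, and put $y(e'):=d(u(\tgt e'),u(\src e'),a)$ for each edge~$e'$.
So $(r_1,r_2)$ induces a homomorphism $\phi\colon\delta\to\gamma$ between these two
subalgebras of~$\SB^2$. It fixes $\gamma$ pointwise, because the retraction fixes
the constants.

The preimage $\tau$ of the diagonal under $\phi$ is a reflexive subalgebra
of~$\SB^2$, and hence a congruence. As $\tau\wedge\gamma=0$ and $\gamma\ne0$, we
have $\tau=0$. Thus the only preimage of a pair $(c,c)$ is $(c,c)$ itself. Now take
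$(a,b)\in\delta\setminus\gamma$, and let $(a',b'):=\phi(a,b)\in\gamma$. For each
$c\in S$, the map $\phi$ sends $d((a,b),(a',b'),(c,c))$ to $(c,c)$. So
$d(a,a',c)=c=d(b,b',c)$. Taking $c=a'$ and then $c=b'$ gives
$(a,b)=(a',b')\in\gamma$, which is a contradiction.
\end{proof}

\section{Proof of the Retract Theorem: Gluing solutions}\label{sec:lg}

For the converse, we show that solutions in finite quotients can be assembled into
a genuine solution. The argument combines characters, as in the case of
modules~\cite{War}, with patching over a Boolean space, as in the quasi-primal
case~\cite{T:qp,BFW}. We start with the characters.

\begin{lemma}\label{lem:module}
Let $\theta$ be an abelian congruence of finite index on $\B\in\V$. If a finite
system over $\B$ is solvable in every finite quotient of $\B$, then it is solvable
in~$\B$.
\end{lemma}

\begin{proof}
Suppose that the finite system $\{f_j(x)=g_j(x) : j\in J\}$ has no solution
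$x\in B^k$. Choose a zero in each $\theta$-class, and a finite subalgebra $\B_0$
that meets each class. The classes are groups of finite exponent, since each cyclic
subgroup lies in a two-generated subalgebra.

Let $a\in B_0^k$ solve the system modulo~$\theta$. On the tuples congruent to $a$
modulo~$\theta$, the map $x\mapsto(f_j(x)-g_j(x))_{j\in J}$ is affine. Its image is
a coset that does not contain zero. So there are homomorphisms $\chi_j$ from the
relevant classes to $\mathbb Q/\Z$ such that
\begin{equation}\label{eq:char}
\textstyle\sum_j\chi_j(f_j(x)-g_j(x))\ne0,\quad\text{whenever }x\equiv a\pmod\theta.
\end{equation}
Collect these characters, over all such $a$, into a finite set~$X$. Each has finite
image.

Let $\psi$ consist of the pairs $(u,v)\in\theta$ such that $\chi(h(u)-h(v))=0$, for
each unary polynomial $h$ and each $\chi\in X$ defined on the class of~$h(u)$. This
is a congruence. By affineness, $h(u)-h(v)$ is unchanged if we replace the
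constants of $h$ by $\theta$-related elements of~$B_0$. Only finitely many unary
polynomial functions have their constants in~$B_0$, so $\psi$ has finite index. By
\eqref{eq:char}, the system has no solution modulo~$\psi$.
\end{proof}

\begin{assumptions}\label{ass}
For the rest of this section, assume that $\V$ satisfies (cp), (ab), (ch) and~(ce).
Fix $\A\in\V$ and a finite system $\Sigma$ over $\A$, in $k$ unknowns, that is
solvable in every finite quotient of~$\A$.
\end{assumptions}

By Note~\ref{note:rs}, there is a finite bound $n_0\ge1$ on the sizes of the
subdirectly irreducible members of~$\V$. We abbreviate $[\alpha,\alpha]$
to~$\alpha'$.

\begin{definition}
A congruence $\theta$ on $\A$ is a \emph{node} if $\A/\theta$ is finite and its
congruence lattice is a chain with no abelian prime quotient.
\end{definition}

Nodes have index at most $n_0$, and every congruence above a node is a node. Each
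node $\theta\ne1$ has a unique cover~$\theta^+$. So the nodes form a tree of finite
height with root~$1$. Nodes are meet-prime: if $\alpha,\beta\nleqslant\theta$, then
$[\alpha,\beta]\vee\theta\ge[\theta^+,\theta^+]\vee\theta=\theta^+$, and so
$\alpha\wedge\beta\nleqslant\theta$.

For a completely meet-irreducible congruence $\pi$, let $\pi^\circ\ge\pi$
correspond to the centraliser of the monolith of~$\A/\pi$. This is a node, by (ch)
and Note~\ref{note:rs}. Each node $\theta\ne1$ satisfies $\theta^\circ=\theta$.

\begin{lemma}\label{lem:prime}
Let $\alpha,\beta\in\Con\A$.
\begin{enumerate}
\item For completely meet-irreducible $\pi$, we have $\alpha'\le\pi$ if and only if
$\alpha\le\pi^\circ$.
\item $(\alpha\vee\beta)'=\alpha'\circ\beta'$.
\item $\alpha'=\bigwedge\{\theta' : \theta\text{ is a node above }\alpha\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero abelian congruence on $\A/\pi$ contains the monolith and so centralises
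it. Together with (ab), this proves~(1). By (1), the same completely
meet-irreducible congruences lie above $(\alpha\vee\beta)'$ and above
$\alpha'\vee\beta'$. So (2) follows from~(cp). Finally, if $\pi\ge\alpha'$, then
$\pi^\circ$ is a node above $\alpha$ with $(\pi^\circ)'\le\pi$. This gives~(3).
\end{proof}

The next lemma uses the full strength of (ce). It says that the abelian parts of
$\A$ at consecutive nodes can be handled independently.

\begin{lemma}\label{lem:split}
Let $\theta\ne1$ be a node. Assume that $x\in A^k$ solves $\Sigma$ modulo
$(\theta^+)'$, that $y\in A^k$ solves $\Sigma$ modulo $\theta'$, and that
$x\equiv y\pmod{\theta^+}$. Then there is a solution $z$ modulo $\theta'$ with
$z\equiv x\pmod{(\theta^+)'}$ and $z\equiv y\pmod\theta$.
\end{lemma}

\begin{proof}
By Facts~\ref{facts}(1), the hypotheses hold in some finite subalgebra that
contains the constants of $\Sigma$ and meets each $\theta$-class. The conclusion in
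that subalgebra implies the conclusion in~$\A$. So we may assume that $\A$ is
finite.

Let $\pi_1,\dots,\pi_m$ be the meet-irreducible congruences with
$\pi_i^\circ=\theta$, and let $\lambda$ be their meet. They include $\theta$, so
$\lambda\le\theta$. Lemma~\ref{lem:prime}(1) gives
$\lambda\wedge(\theta^+)'=\theta'$.

Suppose that $\lambda\vee(\theta^+)'\le\gamma\prec\theta^+$, for some~$\gamma$.
This prime quotient is abelian, so its centraliser contains~$\theta^+$. Each step
of the chain $1\ge\pi_1\ge\pi_1\wedge\pi_2\ge\dots\ge\lambda$ transposes into one
of the intervals from $\pi_i$ to~$1$. By the Jordan--H\"older Theorem for modular
lattices, our prime quotient is projective to one lying above some~$\pi_i$. Now
Facts~\ref{facts}(2) and (ce) give $\theta^+\le\pi_i^\circ=\theta$, which is false.
Hence $\lambda\vee(\theta^+)'=\theta^+$.

By (cp), there is $z$ with $z\equiv x\pmod{(\theta^+)'}$ and
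$z\equiv y\pmod\lambda$. It solves $\Sigma$ modulo both of these congruences, and
therefore modulo their meet~$\theta'$.
\end{proof}

We shall build a solution by working away from the root. At each node we must avoid
choices that cannot be continued.

\begin{definition}
By recursion on decreasing index, we call $x\in A^k$ \emph{viable} at a node
$\theta$ if
\begin{enumerate}
\item[(a)] some $y\equiv x\pmod\theta$ solves $\Sigma$ modulo $\theta'$, and
\item[(b)] for each node $\sigma$ with $\sigma^+=\theta$, some
$y\equiv x\pmod\theta$ is viable at~$\sigma$.
\end{enumerate}
We call $x$ \emph{fit} at $\theta$ if it is viable at $\theta$ and solves $\Sigma$
modulo~$\theta'$.
\end{definition}

Viability at $\theta$ depends only on the $\theta$-class of a tuple, and fitness
only on its $\theta'$-class. Each viable $\theta$-class contains a fit tuple.

\begin{lemma}\label{lem:witness}
There is a number $M$ such that, whenever $x$ is not viable at a node $\theta$,
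there is a congruence $\psi\le\theta$ of index at most $M$ for which no
$y\equiv x\pmod\theta$ solves $\Sigma$ modulo~$\psi'$.
\end{lemma}

\begin{proof}
We use induction on decreasing index. If (a) fails, take $\psi=\theta$. Suppose
that (b) fails at~$\sigma$. The $\theta$-class of $x$ splits into at most $n_0^k$
classes modulo~$\sigma$, none of which is viable. Let $\psi$ be the meet of the
congruences already found for these classes. This raises the bound on the index to
the power $n_0^k$, and the induction has at most $n_0$ stages.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\theta\ne1$ be a node, and let $\phi\le\theta^+$ be a congruence with
$\phi\nleqslant\theta$. If $x$ is fit at $\theta^+$, then some
$y\equiv x\pmod{\phi'}$ is fit at~$\theta$.
\end{lemma}

\begin{proof}
Some tuple congruent to $x$ modulo $\theta^+$ is fit at~$\theta$. By
Lemma~\ref{lem:split}, there is such a tuple $z$ that is congruent to $x$ modulo
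$(\theta^+)'$. Lemma~\ref{lem:prime}(2) gives
$(\theta^+)'=(\phi\vee\theta)'=\phi'\circ\theta'$. So we can choose $y$ with
$y\equiv x\pmod{\phi'}$ and $y\equiv z\pmod{\theta'}$.
\end{proof}

A node may have infinitely many children, so we need a topology. We regard $\Con\A$
as a closed subspace of the Boolean space $2^{A\times A}$. The set $X_n$ of
congruences of index at most $n$ is closed. We shall use three observations.
\begin{enumerate}
\item[(T1)] \emph{For fixed $x$, the set of $\alpha$ such that $x$ solves $\Sigma$
modulo $\alpha'$ is open.} This follows from the last statement of
Facts~\ref{facts}(1).
\item[(T2)] \emph{If $\alpha$ has index $n$, then $\A/\beta\cong\A/\alpha$ for all
$\beta$ in a neighbourhood of $\alpha$ in~$X_n$.} It is enough for $\beta$ to agree
with $\alpha$ on a finite subalgebra meeting each $\alpha$-class.
\item[(T3)] \emph{If $Z$ is closed and $\theta\ne1$ is a node above $\bigwedge Z$,
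then $\theta$ is above a member of~$Z$.} Otherwise, compactness gives finitely many
pairs outside $\theta$ such that each member of $Z$ contains one of them. The meet
of the corresponding principal congruences lies below $\theta$, although $\theta$
is meet-prime.
\end{enumerate}

\begin{lemma}\label{lem:open}
Let $\alpha$ have finite index, and assume that $x$ is fit at every node
above~$\alpha$. Then $x$ is fit at every node in some neighbourhood of~$\alpha$.
\end{lemma}

\begin{proof}
Suppose that $(\theta_i)$ is a net of nodes converging to $\alpha$, at none of
which $x$ is fit. By Lemma~\ref{lem:prime}(3), the tuple $x$ solves $\Sigma$
modulo~$\alpha'$. So, using (T1), we may assume that $x$ is viable at no~$\theta_i$.
Take $\psi_i\le\theta_i$ from Lemma~\ref{lem:witness}. After passing to a subnet,
we may assume that $(\psi_i)$ converges to some $\psi\in X_M$. Then
$\psi\le\alpha$.

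Only finitely many nodes lie above~$\psi$. Regard those above $\alpha$ as already
treated, and treat the others in order of increasing index, starting with the
tuple~$x$. To treat $\theta$, apply Lemma~\ref{lem:extend} with $\phi$ the meet of
the nodes treated so far. These form an up-set that contains $\theta^+$ but
not~$\theta$. So $\phi\le\theta^+$, and $\phi\nleqslant\theta$ by meet-primeness.
The step preserves the $\sigma'$-class of the tuple, for each previously treated
node~$\sigma$.

We end with a tuple $y$ that is fit at all nodes above~$\psi$. By
Lemma~\ref{lem:prime}(3), it solves $\Sigma$ modulo $\psi'$ and is congruent to $x$
modulo $\alpha'\le\alpha$. So eventually $y\equiv x\pmod{\theta_i}$ and, by (T1),
$y$ solves $\Sigma$ modulo~$\psi_i'$. This contradicts the choice of~$\psi_i$.
\end{proof}

\begin{lglemma}\label{lem:lg}
Under Assumptions~\textup{\ref{ass}}, the system $\Sigma$ is solvable in~$\A$.
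\end{lglemma}

\begin{proof}
We prove by induction on $n$ that some tuple is fit at every node in~$X_n$. For
$n=n_0$, such a tuple solves $\Sigma$, by Lemma~\ref{lem:prime}(3) with $\alpha=0$.

For each $\psi$ of finite index, Lemma~\ref{lem:module} applied to $\A/\psi'$ shows
that $\Sigma$ is solvable modulo~$\psi'$. So every tuple is viable at the root, by
Lemma~\ref{lem:witness}. This settles the case $n=1$.

Now let $n\ge2$, and let $x$ be fit at all nodes in~$X_{n-1}$. Let $D$ be the
closure of the set of nodes in $X_n$ at which $x$ is not fit. By
Lemma~\ref{lem:open}, the set $D$ is disjoint from~$X_{n-1}$. By (T2), it consists
of nodes of index~$n$. Put $\Lambda:=\bigwedge X_{n-1}$.

Let $\theta\in D$. Then $\Lambda\le\theta^+$, and $\Lambda\nleqslant\theta$
by~(T3). Lemma~\ref{lem:extend} gives a tuple $y\equiv x\pmod{\Lambda'}$ that is
fit at~$\theta$. It is still fit at the nodes in~$X_{n-1}$. By
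Lemma~\ref{lem:open} and (T2), there is a clopen neighbourhood of $\theta$ in $X_n$
that consists of nodes of index $n$ at which $y$ is fit. Since $D$ is compact, we
can cover it by disjoint non-empty clopen subsets $Z_1,\dots,Z_m$ of $X_n$,
consisting of nodes of index~$n$, and find tuples $y_i\equiv x\pmod{\Lambda'}$ such
that $y_i$ is fit throughout~$Z_i$.

Starting from $x_0:=x$, we define tuples $x_i\equiv x\pmod{\Lambda'}$, for
$i=1,\dots,m$. Put $\alpha:=\bigwedge Z_i$ and
$\beta:=\bigwedge(X_n\setminus Z_i)$. By (T3), a node of index at least $n$ above
$\alpha\vee\beta$ would belong both to $Z_i$ and to its complement. So each node
above $\alpha\vee\beta$ lies in $X_{n-1}$, and hence above~$\Lambda$.
Lemma~\ref{lem:prime} now gives
\[
\Lambda'\le(\alpha\vee\beta)'=\alpha'\circ\beta'.
\]
Choose $x_i$ with $x_i\equiv y_i\pmod{\alpha'}$ and
$x_i\equiv x_{i-1}\pmod{\beta'}$. As $\beta\le\Lambda$, we have
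$x_i\equiv x\pmod{\Lambda'}$. This step achieves fitness throughout $Z_i$ and does
not affect fitness elsewhere in~$X_n$. Thus $x_m$ is fit at every node in~$X_n$.
\end{proof}

\section{The Retract Theorem and its applications}\label{sec:thm}

Putting the two halves of the argument together gives the classification.

\begin{rettheorem}\label{thm:main}
For a finitely generated congruence-modular variety $\V$, the following are
equivalent:
\begin{enumerate}
\item every equationally compact member of $\V$ is a retract of a compact algebra;
\item every equationally compact member of $\V$ is a retract of a product of finite
members of~$\V$;
\item $\V$ satisfies \textup{(cp), (ab), (ch)} and~\textup{(ce)}.
\end{enumerate}
\end{rettheorem}

\begin{proof}
Products of finite algebras are compact, so (2) implies~(1).
Lemmas~\ref{lem:ab}--\ref{lem:ce} show that (1) implies~(3).

Assume (3), and let $\A\in\V$ be equationally compact. The subdirectly irreducible
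members of $\V$ are finite, so we can regard $\A$ as a subalgebra of the product
$\PP$ of its finite quotients. Consider the system over $\A$ that has an unknown
for each element of $P$, and which says that these unknowns define a homomorphism
fixing~$A$. It is solvable in $\PP$, and therefore in each finite quotient of~$\A$.
By the Local--global Lemma~\ref{lem:lg}, each finite subsystem is solvable in~$\A$.
So the whole system is solvable in $\A$, and a solution is a retraction
$\PP\to\A$.
\end{proof}

Taylor~\cite{T:rs} proved that a variety is residually small if and only if each of
its members embeds into an equationally compact algebra. So a residually large
variety always has members with no compact extension. In our setting, such a member
can even be chosen equationally compact.

\begin{embtheorem}\label{thm:emb}
A finitely generated congruence-modular variety is residually small if and only if
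each of its equationally compact members embeds into a compact algebra.
\end{embtheorem}

\begin{proof}
If the variety is residually small, then each member embeds into a product of
finite algebras, by Facts~\ref{facts}(4). Otherwise (ab) fails, by
Note~\ref{note:rs}, and we can apply Lemma~\ref{lem:ab}.
\end{proof}

\begin{corollary}\label{cor:dec}
There is an algorithm that, given a finite algebra of finite signature generating a
congruence-modular variety, decides whether this variety has the Mycielski
property.
\end{corollary}

\begin{proof}
Test (cp) by listing the ternary term functions. Test (ab) by checking
\eqref{eq:rs} in the subalgebras of the given algebra. If both tests succeed, use
the bound in Facts~\ref{facts}(4) to list the subdirectly irreducible members of
the variety, as quotients of a finite free algebra. Then check (ch) and (ce) in
each of them.
\end{proof}

\begin{example}\label{ex:groups}
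\emph{No non-trivial variety of lattices has the Mycielski property.} Each contains
the variety of distributive lattices, in which (cp) fails.

\emph{No variety of groups with a finite non-abelian member has the Mycielski
property.} Minimal non-abelian finite groups are solvable~\cite{MM}, so such a
variety contains a finite, solvable, non-abelian, subdirectly irreducible group. In
that group, (ce) would force $\nu=1$, by Note~\ref{note:rs}, and then (ab) would
fail. So a locally finite variety of groups has the Mycielski property if and only
if it is abelian.

A finite group generates a residually small variety exactly when its Sylow
subgroups are abelian~\cite{FM:rs}. By the Embedding Theorem, the variety of any
other finite group contains an equationally compact group that is not a subgroup of
a compact group.
\end{example}

\begin{example}\label{ex:rings}
Let $\mathcal L$ be the class of finite rings with identity that are products of
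local rings whose maximal ideals square to zero. \emph{The variety generated by a
finite ring $\R$ with identity has the Mycielski property if and only if
$\R\in\mathcal L$.} For $\R=\Z_n$, this means that $n$ is cube-free.

A finite ring lies in $\mathcal L$ exactly when its idempotents are central and any
two nilpotent elements have product zero. From the two descriptions, we see that
$\mathcal L$ is closed under quotients, subrings and finite products. Condition
(cp) holds for all rings, and the commutator of ideals $I$ and $J$ is $IJ+JI$.

If $\R\in\mathcal L$, then each finite subdirectly irreducible ring in its variety
is local, and $\nu$ corresponds to its maximal ideal. Since the centraliser of a
prime quotient is a proper ideal, (ab), (ch) and (ce) all hold.

Conversely, assume these conditions, and let $\SB$ be a subdirectly irreducible
quotient of~$\R$. Then $\SB/\nu$ is semisimple, by Note~\ref{note:rs}. By (ch), it
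is a ring of $m\times m$ matrices over a finite field~$F$. If $m\ge2$, then the
variety contains the ring of upper triangular $2\times2$ matrices over~$F$. That
ring is subdirectly irreducible, and its quotient by the centraliser of its
monolith is $F\times F$, contrary to~(ch). So $m=1$, and (ab) gives
$\SB\in\mathcal L$. Hence $\R\in\mathcal L$.
\end{example}

In a congruence-distributive variety the commutator is the meet. So $\nu=0$, and
(ab) and (ce) hold trivially.

\begin{corollary}\label{cor:cd}
A finitely generated congruence-distributive variety has the Mycielski property if
and only if it is congruence permutable and the congruence lattice of each
subdirectly irreducible member is a chain.
\end{corollary}

\section{Beyond finite generation}\label{sec:beyond}

For finitely generated congruence-modular varieties, the Mycielski property forces
residual smallness. We finish with a classification in which it does not. Recall
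that a \emph{G\"odel algebra} is a Heyting algebra satisfying
$(x\to y)\vee(y\to x)\approx1$. G\"odel algebras form a locally finite variety. It
is residually large, since every bounded chain with a coatom is subdirectly
irreducible.

\begin{theorem}\label{thm:heyting}
A variety of Heyting algebras has the Mycielski property if and only if it consists
of G\"odel algebras.
\end{theorem}

\begin{proof}
First consider a variety that does not consist of G\"odel algebras. If some member
has an element $a$ with $\neg a\vee\neg\neg a\ne1$, put $u:=\neg a$ and
$v:=\neg\neg a$. Otherwise, choose $u:=a\to b$ and $v:=b\to a$ with $u\vee v\ne1$.
In both cases, $u\to v=v$ and $v\to u=u$. After factoring by a filter maximal with
respect to omitting $u\vee v$, we may assume that $u\vee v$ is the largest element
below~$1$. Put $w:=u\wedge v$. In the first case $w=0$. In the second case
$\neg w\vee\neg\neg w=1$, and so $w=0$ or $\neg w=0$. It follows that
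$\{0,w,u,v,u\vee v,1\}$ is a subalgebra. It is subdirectly irreducible, and $u$ and
$v$ generate incomparable filters. By Corollary~\ref{cor:cd}, the Mycielski
property fails in the subvariety that it generates.

Now let $\A$ be an equationally compact G\"odel algebra. Consider a finite system
over $\A$ that is solvable in every finite quotient. We can write it as a single
equation $t(x)=1$. It suffices to show that this equation is solvable in~$\A$: the
case with no unknowns then shows that $\A$ embeds into the product of its finite
quotients, and we obtain a retraction as in the proof of Theorem~\ref{thm:main}.

Fix $n\ge1$. Let $\mathcal G_n$ be the variety generated by the $(n+1)$-element
chain, and let $F_n(\A)$ be the least filter of $\A$ whose quotient lies
in~$\mathcal G_n$. The variety $\mathcal G_n$ satisfies our four conditions. So the
Local--global Lemma~\ref{lem:lg} gives a tuple $x$ with $t(x)\in F_n(\A)$. This
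filter is generated by the instances of the identities of $\mathcal G_n$, so
$t(x)\in F_n(\A_0)$ for some finite subalgebra~$\A_0$.

Represent $\A_0$ as the algebra of up-sets of a finite ordered set whose principal
up-sets are chains. For $0\le i\le n$, let $a_i$ be the set of points whose
principal up-set has at most $i$ elements. The quotient of $\A_0$ by the filter
generated by $a_n$ lies in $\mathcal G_n$, and so $a_n\le t(x)$. For $i<j\le n$, we
have
\[
a_i\leftrightarrow a_j=a_i\le t(x).
\]
Since $n$ was arbitrary, the system
\[
\{\,y_i\leftrightarrow y_j\le t(x) : i,j\in I,\ i\ne j\,\}
\]
is finitely solvable in $\A$, for any set~$I$. Take $|I|>|A|$. By equational
compactness, this system has a solution, and that solution must have $y_i=y_j$ for
some $i\ne j$. Hence $t(x)=1$.
\end{proof}

\end{document}
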